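\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Goldstone Bosons and the Lowest Local Order Parameters\\ of QCD at Finite and Infinite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in massless QCD with $f_\pi\neq0$ the dimension--six term of the left--right correlation function cannot vanish. This holds for every $N_c\ge3$ and for $N_c=\infty$, with no assumption on the hadronic spectrum. For three or more flavours we also obtain $\vev{\bar\psi\psi}\neq0$ from inequalities which survive renormalization. Explicit lower bounds are given for a four--quark condensate and for the electromagnetic pion mass difference. The inputs are positivity, the existence of the renormalized massless theory, and its short--distance expansions.
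\end{abstract}

\section{INTRODUCTION}

In the limit of many colours~\cite{tH}, written QCD($\infty$) below, confinement entails spontaneous chiral symmetry breaking (S$\chi$SB)~\cite{CW}. The anomaly argument behind this result produces Goldstone bosons, i.e.\ $f_\pi\neq0$, but it does not say which local operators condense. Knecht and de Rafael~\cite{KdR,dR} addressed this converse question. They found that in QCD($\infty$) some term in the operator product expansion (OPE) of the left--right correlation function $\Pi_{LR}$ must be non--zero. Their argument assumes that the vector and axial--vector spectral functions cancel exactly above a finite number $n$ of resonances. The dimension of the guaranteed term is then only known to be at most $2n+2$.

Stern~\cite{Stern} raised the possibility that $f_\pi\neq0$ while $\vev{\bar\psi\psi}=0$. Kogan, Kovner and Shifman~\cite{KKS} excluded it by applying Weingarten's inequality~\cite{Wein} at large distances, and Sato~\cite{Sato} has used the same method at large $N_c$. That inequality bounds the correlator of axial currents by the correlator of \emph{bare} pseudoscalar densities. In terms of renormalized operators its larger side carries a renormalization constant~\cite{CLT} which diverges with the cutoff, so the inequality itself is lost in the continuum limit. The method also needs information on the light states in the pseudoscalar channel. Tanizaki~\cite{Tan} has shown by anomaly matching that the discrete symmetry which would protect Stern's phase must be broken; this does not identify the operator which condenses. None of these arguments determines whether the leading term of $\Pi_{LR}$ is present at finite $N_c$, where four--quark condensates do not factorize.

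Here we consider $SU(N_c)$ QCD with $N_c\ge3$, $n_f\ge2$ massless flavours, zero vacuum angle and $\beta_0=(11N_c-2n_f)/3>0$. Under the standard assumptions listed in subsection~\ref{sec:ass} we show the following, for finite $N_c$ and for QCD($\infty$).

\medskip\noindent
(A) {\it If $f_\pi\neq0$ then, whatever the hadronic spectrum,}
\be\label{eq:main}
-Q^6\,\Pi_{LR}(Q^2)=C\left(\ln\frac{Q^2}{\Lambda^2}\right)^{\eta-1}[1+o(1)]\,,
\qquad \eta=\frac{3(N_c^2-1)}{N_c\,\beta_0}\,,
\ee
{\it as $Q^2\to\infty$, with a constant $C$ which is strictly positive.}

\medskip\noindent
(B) {\it If $f_\pi\neq0$, and $n_f\ge3$ or $N_c=\infty$, then, whatever the hadronic spectrum, the renormalized condensate $\vev{\bar\psi\psi}$ of the continuum theory is non--zero.}

\medskip\noindent
Here $\Lambda$ is the QCD scale. The exponent in eq.~(\ref{eq:main}) is well known; the content of (A) is that $C\neq0$. The conclusion of (B) is the one first reached in ref.~\cite{KKS}. What is new in (B) is that it is obtained with the cutoff removed and without spectral input. We also derive lower bounds in terms of $f_\pi$ (subsection~\ref{sec:size}), a family of non--zero multiquark condensates (subsection~\ref{sec:multi}), and a limit on how fast vector and axial--vector states can pair up (section~\ref{sec:spec}).

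\subsection{Properties of $\Pi_{LR}(Q^2)$}

We use the normalization of ref.~\cite{dR} and write $W(Q^2)\equiv-Q^2\Pi_{LR}(Q^2)$. In Euclidean space, with $L_\mu=\bar d_L\gamma_\mu u_L$ and $\tilde R_\mu=\bar u_R\gamma_\mu d_R$,
\be\label{eq:G}
G_{\mu\nu}(x)\equiv-\vev{L_\mu(x)\tilde R_\nu(0)}
=\frac12\int\frac{d^4Q}{(2\pi)^4}\,e^{iQx}
\left(\delta_{\mu\nu}-\frac{Q_\mu Q_\nu}{Q^2}\right)W(Q^2)\,.
\ee
The trace of $G_{\mu\nu}$ will be called $G$. The pion pole and Witten's inequality~\cite{W83} give
\be\label{eq:witten}
W(0)=f_\pi^2\,,\qquad W(Q^2)\ge0\quad\mbox{for all }Q^2\ge0\,.
\ee
We need the dispersion relation only in its differentiated form, which converges absolutely:
\be\label{eq:disp}
-\Pi_{LR}'(s)=\int\frac{d\rho(u)}{(u+s)^2}\,,\qquad
d\rho=d\rho_V-d\rho_A-f_\pi^2\,\delta(u)\,du\,,\qquad d\rho_{V,A}\ge0\,.
\ee
In QCD($\infty$) the measures $d\rho_{V,A}$ are sums of narrow states with weights $f_{V,A}^2M_{V,A}^2$.

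The product $L_\mu\tilde R_\nu$ is in the adjoint representation of both $SU(n_f)_L$ and $SU(n_f)_R$. Its OPE therefore starts with four--quark operators. The Lorentz scalars among them are
\be
O_1=(\bar d_L\gamma_\mu u_L)(\bar u_R\gamma_\mu d_R)\,,\qquad
O_2=(\bar d_Ld_R)(\bar u_Ru_L)\,,
\ee
where each bracket is a colour singlet. For $x\to0$, with operators and coupling at the scale $\mu=1/|x|$,
\be\label{eq:opex}
-G(x)=[1+\cO(\alpha_s)]\vev{O_1}+\cO(\alpha_s)\vev{O_2}+\cdots\,.
\ee
For $Q^2\to\infty$, with $\mu=Q$~\cite{SVZ,BHJ},
\be\label{eq:opeq}
Q^4W(Q^2)=16\pi\alpha_s\left\{[1+\cO(\alpha_s)]\vev{O_2}
+\left[\frac1{2N_c}+\cO(\alpha_s)\right]\vev{O_1}\right\}+\cdots\,.
\ee
The dots are suppressed by powers. In QCD($\infty$) factorization reduces the right--hand side of eq.~(\ref{eq:opeq}) to $4\pi\alpha_s\Sigma^2$ at leading order, where $\Sigma\equiv-\vev{\bar uu}$.

The finite--spectrum assumption cannot simply be dropped from the argument of ref.~\cite{KdR}. Consider
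\be\label{eq:ex}
W(Q^2)=f_\pi^2\,\frac{\pi Q/M}{\sinh(\pi Q/M)}
=f_\pi^2+2f_\pi^2\sum_{n\ge1}\frac{(-1)^n\,Q^2}{Q^2+n^2M^2}\,.
\ee
This function describes alternating vector and axial--vector states and obeys eqs.~(\ref{eq:witten}) and (\ref{eq:disp}). Yet every coefficient of its expansion in $1/Q^2$ vanishes. Such behaviour is familiar from five--dimensional models~\cite{SS,HS}. Further properties of QCD are needed to exclude it.

\subsection{Assumptions}\label{sec:ass}

The massless theory is defined by giving all quarks a mass $m>0$, taking the infinite--volume and continuum limits, and then letting $m\to0$. In section~\ref{sec:bil} we use quark fields $\chi$ smoothed by the gradient flow for a time $t>0$~\cite{LW,Lu}. We assume:

\medskip\noindent
(H1) Renormalized gauge--invariant Green's functions have finite limits. For flowed fields the only field renormalization is a $t$--independent factor $Z_\chi>0$ for each quark--antiquark pair, even at coincident points.

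\medskip\noindent
(H2) The OPE, and the expansion of flowed operators in local operators as $t\to0$, hold asymptotically. Their coefficients, and the anomalous dimensions, are given at short distances by renormalization--group improved perturbation theory. Each coefficient is thus a power fixed by dimensions, times at most a power of a logarithm.\footnote{Coefficients which violate the anomalous $U(1)$ symmetry vanish in perturbation theory and are taken, as usual, to be power suppressed. For $n_f=2$ such terms are part of the dots in eqs.~(\ref{eq:opex}) and (\ref{eq:opeq}).}

\medskip\noindent
In QCD($\infty$) these statements refer to quantities divided by their standard power of $N_c$, and factorization is assumed as in refs.~\cite{KdR,dR}. ``Non--zero'' then means that $f_\pi^2/N_c$, $\Sigma/N_c$ or $C/N_c$ is non--zero. The renormalization properties in (H1) and the expansions in (H2) are established to all orders of perturbation theory. We do not attempt a non--perturbative construction of them.

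\section{THE FOUR--QUARK CONDENSATE}\label{sec:four}

Witten's inequality says that $G(x)$ has a non--negative Fourier transform. Such a function cannot tend to zero at the origin unless it vanishes identically. At finite $N_c$ this can be played against the renormalization group.

\subsection{Proof of (A) at Finite $N_c$}

The operators $O_1$ and $O_2$ mix only with each other, according to~\cite{BMU,BHJ}
\be
\mu\frac{d}{d\mu}\begin{pmatrix}O_1\\O_2\end{pmatrix}
=-\frac{\alpha_s}{4\pi}\left[\begin{pmatrix}6/N_c&12\\0&-6N_c+6/N_c\end{pmatrix}
+\cO(\alpha_s)\right]\begin{pmatrix}O_1\\O_2\end{pmatrix}.
\ee
The one--loop matrix is diagonal in the basis formed by $O_3\equiv O_1+(2/N_c)O_2$ and $O_2$. Put $v=\ln(1/\alpha_s)$, so that $\mu\,dv/d\mu=\beta_0\alpha_s/2\pi+\cO(\alpha_s^2)$. Then
\be
\frac{d}{dv}\begin{pmatrix}\vev{O_3}\\\vev{O_2}\end{pmatrix}
=\left[\begin{pmatrix}-\delta&0\\0&\eta\end{pmatrix}+\cO(e^{-v})\right]
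\begin{pmatrix}\vev{O_3}\\\vev{O_2}\end{pmatrix},
\qquad\delta=\frac{3}{N_c\beta_0}>0\,.
\ee
Levinson's theorem~\cite{CL} applies to a linear system whose matrix is a constant with distinct real eigenvalues, plus a term integrable at $v=\infty$. It gives, for each eigenvalue $\lambda$ with eigenvector $p$, a solution $e^{\lambda v}[p+o(1)]$. Hence, with all higher orders included, there are constants $\hat O_2$ and $\hat O_3$ such that
\be\label{eq:modes}
\begin{pmatrix}\vev{O_3}\\\vev{O_2}\end{pmatrix}
=\hat O_3\,\alpha_s^{\delta}\begin{pmatrix}1+o(1)\\o(1)\end{pmatrix}
+\hat O_2\,\alpha_s^{-\eta}\begin{pmatrix}o(1)\\1+o(1)\end{pmatrix}.
\ee
One mode grows at short distances and the other tends to zero. There is no constant mode.

Suppose that $\hat O_2\le0$. If $\hat O_2=0$, eqs.~(\ref{eq:opex}) and (\ref{eq:modes}) give $G(x)\to0$ as $x\to0$. If $\hat O_2<0$, they give $G(x)=(2/N_c)\hat O_2\,\alpha_s^{-\eta}[1+o(1)]\to-\infty$. In both cases, for every $\epsilon>0$ there is an $r>0$ such that
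\be\label{eq:eps}
G(x)\le\epsilon\qquad\mbox{for }0<|x|<r\,.
\ee
By eqs.~(\ref{eq:opeq}) and (\ref{eq:modes}), $W$ falls like $Q^{-4}$ up to logarithms. Since it is also bounded, it is square integrable in four dimensions. Therefore $G$ is a square integrable function; in particular it has no contact term. Parseval's identity gives, for $\tau>0$,
\be\label{eq:I}
I(\tau)\equiv\int d^4x\,\frac{e^{-x^2/4\tau}}{(4\pi\tau)^2}\,G(x)
=\frac{3}{32\pi^2}\int_0^\infty ds\,s\,e^{-\tau s}\,W(s)\,.
\ee
In the first integral the region $|x|<r$ contributes at most $\epsilon$. The contribution of $|x|\ge r$ vanishes as $\tau\to0$, by the Schwarz inequality. Thus $\limsup_{\tau\to0}I(\tau)\le0$. But if $f_\pi\neq0$, eq.~(\ref{eq:witten}) shows that the second integral is strictly positive and increases as $\tau$ decreases. This contradiction proves that $\hat O_2>0$.

Inserting eq.~(\ref{eq:modes}) in eq.~(\ref{eq:opeq}) we obtain
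\be
Q^4W(Q^2)=16\pi\left(1-\frac1{N_c^2}\right)\hat O_2\;\alpha_s(Q)^{1-\eta}\,[1+o(1)]\,,
\ee
which is (A) for finite $N_c$ and every $n_f\ge2$. It also follows that $\vev{O_2}>0$ and $\vev{O_1}<0$ at all sufficiently large $\mu$. For $n_f=3$ these two condensates fix the $K\to\pi\pi$ matrix elements of the electroweak penguin operators in the chiral limit~\cite{KPdR,DG}. At large $\mu$ those matrix elements are therefore non--zero and have the signs suggested by factorization.

The argument fails at $N_c=\infty$, because $\delta$ vanishes there and $G$ could tend to a constant, as it does in the example~(\ref{eq:ex}). That case is treated in section~\ref{sec:bil}.

\subsection{Lower Bounds in Terms of $f_\pi$}\label{sec:size}

Witten's inequality can be made quantitative, for any $N_c$. Let
\be
\cA(s)=s\int\frac{d\rho_V(u)}{(u+s)^2}
\ee
be the Adler function of the vector channel. Its parton value is $N_c/24\pi^2$. Dropping the positive measure $d\rho_A$ from eq.~(\ref{eq:disp}) gives $\Pi_{LR}'(s)\ge f_\pi^2/s^2-\cA(s)/s$. We integrate this from $s$ to any $s_1\ge s$ and use $W(s_1)\ge0$:
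\be\label{eq:lower}
W(s)\ \ge\ s\int_s^{s_1}\frac{du}{u^2}\left[f_\pi^2-u\,\cA(u)\right].
\ee
Now let $\kappa$ be any number such that $\cA\le\kappa N_c/24\pi^2$, and choose $s_1=24\pi^2f_\pi^2/\kappa N_c$. Then
\be
W(s)\ \ge\ f_\pi^2\,(1-z+z\ln z)\,,\qquad z=s/s_1\le1\,.
\ee
The integral of the bracket over $0\le z\le1$ is $1/4$, and its first moment is $1/18$. For $s>s_1$ we use $W\ge0$. Define $\vev{O_1}$ with a Euclidean momentum cutoff $\mu$, as in ref.~\cite{KPdR}, and take the electromagnetic pion mass from the sum rule of ref.~\cite{Das}. We find that {\it for every $\mu^2\ge s_1$}
\begin{align}
-\vev{O_1}_\mu\equiv\frac{3}{32\pi^2}\int_0^{\mu^2}ds\,s\,W(s)
&\ \ge\ \frac{3\pi^2f_\pi^6}{\kappa^2N_c^2}\,,\label{eq:O1bound}\\
m_{\pi^+}^2\big|_{\rm EM}=\frac{3\alpha}{4\pi f_\pi^2}\int_0^\infty ds\,W(s)
&\ \ge\ \frac{9\pi\alpha f_\pi^2}{2\kappa N_c}\,.\label{eq:embound}
\end{align}
Both bounds have the same order in $N_c$ as the quantities they constrain. They use no mass gap and nothing about the axial--vector spectrum except positivity. The second one sharpens Witten's result $m_{\pi^+}^2|_{\rm EM}\ge0$. They are bounds and not estimates: for orientation, $\kappa=1$, $N_c=3$ and $f_\pi=87$~MeV in eq.~(\ref{eq:embound}) give about a fifth of the observed value.

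\section{THE QUARK CONDENSATE}\label{sec:bil}

An inequality survives the continuum limit if its two sides renormalize in the same way. For flowed fields this only requires the same number of quark fields on both sides. We derive two such inequalities from the positivity of the chirality--flipping part of the quark propagator, the property which Witten used in ref.~\cite{W83}.

\subsection{Inequalities at Positive Flow Time}

We start on a finite lattice of unit spacing, with the overlap Dirac operator $D$~\cite{Neu}. It is normal, has eigenvalues $1-e^{i\omega}$, and obeys $\gamma_5D\gamma_5=D^\dagger$. Under the exact chiral symmetry of the lattice, $\bar\psi$ and $\hat\psi=(1-D/2)\psi$ transform like continuum fields. The quark action is $\bar\psi D\psi+m\bar\psi\hat\psi$. Its eigenvalues come in complex conjugate pairs or equal $m$ or $2$. The measure for the gauge field is therefore positive. It is also invariant under translations and parity.

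In a given gauge field the propagator $S$ of $\hat\psi$ and $\bar\psi$ is normal. Its eigenvalues $[m-2i\tan(\omega/2)]^{-1}$ have non--negative real parts. Thus
\be
E\equiv\tfrac12(S+\gamma_5S\gamma_5)=\tfrac12(S+S^\dagger)\ \ge\ 0\,.
\ee
The operator $E$ consists of two blocks $E_\pm\ge0$ with $\gamma_5=\pm1$. They are the contractions of $\hat\psi_R\bar\psi_L$ and of $\hat\psi_L\bar\psi_R$.

The flowed fields~\cite{Lu} are $\chi=K_t\hat\psi$ and $\bar\chi=\bar\psi K_t^\dagger$, where
\be
\partial_tK_t=\Delta_tK_t\,,\qquad K_0=1\,.
\ee
Here $\Delta_t$ is the covariant Laplacian in the flowed gauge field. We only need that $\Delta_t$ is Hermitian, non--positive and independent of spin and flavour. The flowed contractions are then $E^t_\pm=K_tE_\pm K_t^\dagger\ge0$. Let $e_\pm$ be the spin trace of $E_\pm^t(0,0)$, a non--negative matrix in colour space, and define
\be\label{eq:defs}
\Sigma_t=\vev{\tr(e_++e_-)}\,,\qquad T_4=\vev{\tr(e_+e_-)}\,,\qquad T_6=\vev{\tr(e_+e_-e_+)}\,.
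\ee
The first is the flowed condensate $-\vev{\bar\chi\chi}$ of one flavour. To interpret the others, introduce for each flavour $f$ the colour matrices $(\Phi^f_\pm)^{ab}=-\bar\chi^{fb}\frac12(1\pm\gamma_5)\chi^{fa}$ at the origin. Different flavours do not contract with each other, so
\be\label{eq:local}
T_4=\vev{\tr(\Phi_+^u\Phi_-^d)}\,,\qquad T_6=\vev{\tr(\Phi_+^u\Phi_-^d\Phi_+^s)}\,.
\ee
For $n_f\ge3$ both are vacuum expectation values of gauge--invariant flowed operators.

The first inequality states that {\it the flowed condensate is non--negative and does not increase with $t$.} Indeed, on a lattice with $\Omega$ sites $\Sigma_t=\Omega^{-1}\vev{\Tr K_tEK_t^\dagger}\ge0$, and
\be
\partial_t\Sigma_t=\frac2\Omega\left\langle\Tr\left[(K_tE^{1/2})^\dagger\,\Delta_t\,(K_tE^{1/2})\right]\right\rangle\le0\,.
\ee
Therefore
\be\label{eq:mono}
0\le\Sigma_t\le\Sigma_{t'}\qquad\mbox{for }0<t'<t\,.
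\ee

The second inequality states that {\it the flowed condensate controls the flowed left--right function at all distances.} Let $G^t_{\mu\nu}$ be the correlator~(\ref{eq:G}) built from flowed fields. Then
\be\label{eq:key}
|G^t_{\mu\nu}(x)|^2\ \le\ 4\,T_4^2\ \le\ 2\,\Sigma_t\,T_6\,.
\ee
To prove it, let $\sigma_\mu$ and $\sigma_\mu^\dagger$ be the off--diagonal blocks of $\gamma_\mu$ in the chiral basis. They satisfy $\sum_\mu\sigma_\mu X\sigma_\mu^\dagger=2\,(\tr X)\,{\bf 1}$ for every $2\times2$ matrix $X$. Wick's theorem gives
\be
G^t_{\mu\nu}(x-y)=\left\langle\tr\left[\sigma_\mu E^t_-(x,y)\,\sigma_\nu^\dagger E^t_+(y,x)\right]\right\rangle,
\ee
and in particular $\sum_\mu G^t_{\mu\mu}(0)=2T_4$. Let $h_\pm(x)$ be the $2N_c$ rows of the matrix $K_tE_\pm^{1/2}$ which belong to the site $x$, so that $E^t_\pm(x,y)=h_\pm(x)h_\pm(y)^\dagger$. With $B_\mu(x)=h_+(x)^\dagger\sigma_\mu h_-(x)$,
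\be
G^t_{\mu\nu}(x-y)=\left\langle\Tr\left[B_\mu(x)B_\nu(y)^\dagger\right]\right\rangle.
\ee
This is a scalar product of $B_\mu(x)$ and $B_\nu(y)$. Their squared norms are diagonal elements of $G^t(0)$, each of which lies between $0$ and $2T_4$. The Schwarz inequality gives $|G^t_{\mu\nu}(x)|\le2T_4$, the first half of eq.~(\ref{eq:key}).

For the second half, apply the Schwarz inequality to the colour matrices $e_-^{1/2}$ and $e_-^{1/2}e_+$, with the scalar product $\vev{\tr X^\dagger Y}$:
\be
T_4^2\le\vev{\tr e_-}\,\vev{\tr(e_+e_-e_+)}=\tfrac12\Sigma_t\,T_6\,.
\ee
Parity was used in the last step. This completes the proof.

Every term of eq.~(\ref{eq:mono}) is renormalized by $Z_\chi$, and every term of eq.~(\ref{eq:key}) by $Z_\chi^4$. By (H1) both hold in the renormalized massless theory, the second one for $n_f\ge3$. Moreover $\Sigma_t$, $G^t_{\mu\nu}$, $T_4$ and $T_6$ are single colour traces, of order $N_c$. Both inequalities are unchanged when each of these is divided by $N_c$, so they also hold in QCD($\infty$). There a third flavour can always be added without affecting the leading order.

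\subsection{Proof of (B), and of (A) in QCD($\infty$)}

We need (H2) only for quark bilinears~\cite{Lu,SFT}. In the chiral limit, as $t\to0$,
\be\label{eq:sft}
\Sigma_t=c_S(t)\,\Sigma+o(1)\,,\qquad
c_V(t)^{-2}\,G^t_{\mu\nu}(x)\to G_{\mu\nu}(x)\quad(x\neq0)\,.
\ee
The coefficients $c_S$ and $c_V$ are positive and behave like powers of $\ln(1/t\Lambda^2)$. The remainder in the first relation comes from operators of dimension five and higher, and is of order $t$ up to logarithms.

Suppose that $\Sigma=0$. Then $\Sigma_{t'}\to0$ as $t'\to0$, and eq.~(\ref{eq:mono}) forces
\be\label{eq:zero}
\Sigma_t=0\qquad\mbox{for all }t>0\,.
\ee
By eq.~(\ref{eq:local}) and (H1), $T_6$ is finite at each $t>0$. Hence eq.~(\ref{eq:key}) gives $G^t_{\mu\nu}(x)=0$ for all $t>0$ and all $x$. By eq.~(\ref{eq:sft}), $G_{\mu\nu}$ vanishes away from the origin. Its Fourier transform is then a polynomial and has no pion pole, so $f_\pi=0$. This proves (B).

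In QCD($\infty$) we have $Q^4W=4\pi\alpha_s\Sigma^2[1+o(1)]$ at $\mu=Q$, and $\Sigma(\mu)$ scales asymptotically like $\alpha_s(\mu)^{-9/22}$. Since $\Sigma\neq0$, eq.~(\ref{eq:main}) follows with $\eta=9/11$ and $C>0$. This completes the proof of (A). Conversely, by Goldstone's theorem, a non--zero $\Sigma$ or $\vev{O_2}$ implies $f_\pi\neq0$. {\it For $n_f\ge3$ or $N_c=\infty$ the three conditions $f_\pi\neq0$, $\vev{\bar\psi\psi}\neq0$ and $C\neq0$ are therefore equivalent.} In particular the scenario left open in ref.~\cite{KdR}, in which a mixed quark--gluon condensate drives S$\chi$SB while $\vev{\bar\psi\psi}=0$, cannot occur for any ordering of the states.

The idea that a vanishing condensate should make other order parameters vanish through positivity was put forward by Cohen~\cite{Cohen}, for the $U(1)$ problem at high temperature. The known obstacle is that rare gauge fields can contribute to a product of propagators without contributing to a single one~\cite{LH}. In eq.~(\ref{eq:key}) such fields are controlled by $T_6$, and this is why a third flavour is needed.

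For $n_f=2$ and finite $N_c$, statement (B) still holds if the pions are the only massless particles. One combines eq.~(\ref{eq:mono}) with the method of ref.~\cite{KKS}, as follows. The flowed propagator is $\gamma_5$--Hermitian. Weingarten's inequality therefore bounds the flowed axial correlator by the flowed pseudoscalar one, and now both sides carry $Z_\chi^2$. If $\Sigma=0$, eq.~(\ref{eq:zero}) holds. The pion then decouples from the flowed pseudoscalar density, since its coupling is $\Sigma_t/f_\pi$~\cite{Lu}. The pseudoscalar correlator starts with three pions and is $\cO(|x|^{-6})$. The flowed axial current couples to the pion with strength $c_V(t)f_\pi[1+o(1)]$, which is non--zero for small $t$. Its correlator falls only like $|x|^{-4}$, a contradiction.

\subsection{Multiquark Condensates}\label{sec:multi}

At finite $N_c$ condensates with more quark fields are not determined by the lower ones. Consider a product of $k$ densities $\bar\psi_L\psi_R$ and $l$ densities $\bar\psi_R\psi_L$, each diagonal in flavour and all of different flavours, with $k+l\ge2$ and $k,l\le n_f/2$. {\it If $f_\pi\neq0$, some operator with the flavour charges of this product and with the smallest possible dimension, $3(k+l)$, has a non--zero vacuum expectation value.}

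Up to a sign, the flowed product has the expectation value $M_{kl}=\vev{\phi_+^k\phi_-^l}$, where $\phi_\pm=\tr e_\pm\ge0$. We use in turn parity, the inequality of the arithmetic and geometric means, Jensen's inequality, and $\tr(e_+e_-)\le\phi_+\phi_-$:
\be
M_{kl}=\tfrac12\vev{\phi_+^k\phi_-^l+\phi_+^l\phi_-^k}
\ \ge\ \vev{(\phi_+\phi_-)^{(k+l)/2}}
\ \ge\ \vev{\phi_+\phi_-}^{(k+l)/2}\ \ge\ T_4^{(k+l)/2}\,.
\ee
The two ends are both renormalized by $Z_\chi^{k+l}$. Choose $x\neq0$ and a component with $G_{\mu\nu}(x)\neq0$. The first half of eq.~(\ref{eq:key}), which needs only two flavours, and eq.~(\ref{eq:sft}) show that $T_4$ exceeds a positive constant times $c_V(t)^2$ at small $t$. So $M_{kl}$ cannot vanish like a power of $t$. By (H2) its expansion contains a non--zero condensate of dimension at most $3(k+l)$.

It remains to exclude a lower dimension. Let $q_f=1$, $-1$ or $0$ according to whether the flavour $f$ occurs among the $k$ densities, among the $l$ densities, or not at all. The non--anomalous symmetries fix the net numbers of right-- and left--handed fields of flavour $f$ to be $\pm(q_f+c)$, with a common integer $c$. An operator in the expansion thus has at least $2\sum_f|q_f+c|$ quark fields. The sum equals $k+l$ for $c=0$, and is at least $n_f-|k-l|\ge k+l$ for $c\neq0$. This proves the statement.

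\section{CONSEQUENCES FOR THE SPECTRUM}\label{sec:spec}

Since $C\neq0$, the vector and axial--vector spectral functions cannot approach each other arbitrarily fast. Write $\ell(s)=(\ln s/\Lambda^2)^{\eta-1}$ and consider the finite--energy moment
\be
P(s)=\int_{[0,s]}(s-u)^2\,d\rho(u)\,.
\ee
{\it For any spectrum with $f_\pi\neq0$,}
\be\label{eq:fesr}
\liminf_{s\to\infty}\frac{P(s)}{\ell(s)}\ \le\ -C\ \le\ \limsup_{s\to\infty}\frac{P(s)}{\ell(s)}\,,\qquad C>0\,.
\ee
Indeed, eq.~(\ref{eq:disp}) and Fubini's theorem give
\be
-\Pi_{LR}'(Q^2)=12\int_0^\infty\frac{P(s)\,ds}{(s+Q^2)^5}\,.
\ee
Suppose that $P(s)\ge-C'\ell(s)$ for all $s\ge s_0$, with $0<C'<C$. Integrating from $Q^2$ to infinity, where $\Pi_{LR}$ vanishes, and using that $\ell$ varies slowly, we get
\be
Q^6\,\Pi_{LR}(Q^2)\ \ge\ -3C'Q^6\int_{s_0}^\infty\frac{\ell(s)\,ds}{(s+Q^2)^4}-\cO(Q^{-2})
=-C'\ell(Q^2)\,[1+o(1)]\,.
\ee
This contradicts eq.~(\ref{eq:main}). The opposite inequality with $C'>C$ is excluded in the same way, and eq.~(\ref{eq:fesr}) follows.

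In QCD($\infty$) we have $\ell(s)=(\ln s/\Lambda^2)^{-2/11}$. If $P(s)$ were a polynomial plus $o(\ell(s))$, the ratio $P/\ell$ would tend to $0$ or to $\pm\infty$. Equation~(\ref{eq:fesr}) forbids this. An exact cancellation above a finite mass is therefore impossible. The mismatch between the logarithm and a finite sum of poles was noticed in ref.~\cite{KPdR}; statement (A) shows that it cannot be avoided by a vanishing coefficient. Spectra with finitely many uncancelled states, such as lowest meson dominance~\cite{PPdR}, are necessarily approximations.

One can be more precise. Pair the vector and axial--vector states in any way. Let $X_n^{V,A}\to\infty$ be the squared masses in the $n$th pair, $w_n^{V,A}$ the weights $f^2M^2$, and $Y_n=\max(X_n^V,X_n^A)$. {\it Then}
\be\label{eq:pair}
\sum_{Y_n>\Lambda^2}\left(\ln\frac{Y_n}{\Lambda^2}\right)^{2/11}b_n=\infty\,,\qquad
b_n\equiv|w_n^V-w_n^A|\,Y_n^2+2w_n^V\,|X_n^V-X_n^A|\,Y_n\,.
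\ee
To see this, write $(s-u)^2\theta(s-u)=(s-u)^2-(u-s)^2\theta(u-s)$ in $P(s)$, and sum pair by pair. If the series~(\ref{eq:pair}) converged, the first term would give a polynomial in $s$ with absolutely convergent coefficients. The second term would be bounded by $\sum_{Y_n>s}b_n=o(\ell(s))$. We have just seen that this is impossible.

For linear trajectories with bounded weights, it follows that the splittings $|X_n^V-X_n^A|$ and $|w_n^V-w_n^A|$ cannot be respectively $\cO(n^{-2}\ln^{-p}n)$ and $\cO(n^{-3}\ln^{-p}n)$ with $p>13/11$. Related rates have been obtained by matching Regge models to an OPE whose condensates are taken to be non--zero~\cite{MP,SV}. Equation~(\ref{eq:pair}) needs no model of the spectrum.

Two questions are left open. We have taken $f_\pi\neq0$ as the input and have not derived it. We have also given no numerical lower bound on $\vev{\bar\psi\psi}$ in the $\overline{\rm MS}$ scheme, since that would require control of the expansions~(\ref{eq:sft}) at a finite flow time. At finite $t$, however, eq.~(\ref{eq:key}) gives $\Sigma_t\ge2T_4^2/T_6$, and all three quantities are accessible to lattice calculations. It would be interesting to know how close QCD comes to saturating this bound.

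\end{document}
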